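\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{On global weak solutions to the\\ Angenent--Haker--Tannenbaum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Angenent--Haker--Tannenbaum system is designed to carry a vector field to its optimal rearrangement, the gradient of a convex function with the same distribution. We prove that every measurable initial field with finitely many values gives rise to a global renormalized solution which, on a convex domain, converges strongly to the optimal rearrangement. General bounded data are covered up to an arbitrarily small initial change of the distribution. The proof combines an oscillatory lemma for almost everywhere continuous coefficients with partial regularity for a flux--limited cross--diffusion system.
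\end{abstract}

\section{Introduction}

We study the \emph{Angenent--Haker--Tannenbaum (AHT) system}, in which a vector field $y=y(t,x)\in\R^d$ is transported by its own solenoidal part:
\begin{equation}\label{i1}
\partial_t y+v\cdot\nabla y=0,\qquad v+\nabla \Pi=y,\qquad \Div v=0 .
\end{equation}
Here $t>0$, and $x$ belongs to a bounded domain $\Omega\subset\R^d$, $d\ge2$. The boundary and initial conditions are
\begin{equation}\label{i2}
v\cdot n|_{\partial\Omega}=0,\qquad y(0,\cdot)=y_0 .
\end{equation}

A smooth solution keeps the distribution of $y_0$ and decreases the cost $\int_\Omega|y-x|^2$. By Brenier's theorem \cite{B91}, this cost has a unique minimizer $y_0^*$ among the rearrangements of $y_0$, and $y_0^*$ is the only rearrangement that is the gradient of a convex function. The system was proposed in \cite{AHT} as a way of finding $y_0^*$. Two questions arise, see \cite{AHT,B09,NN}. Is there a global solution that preserves the distribution? Does it converge to $y_0^*$?

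Smooth solutions exist for a short time, and global solutions are known when the velocity law is regularized or replaced by the Stokes system \cite{AHT,B09}. For \eqref{i1} itself, Nguyen and Nguyen \cite{NN} answered both questions for smooth data close to the gradient of a strictly convex function. We know of no such result for general large data. We answer both questions for all measurable $y_0$ with finitely many values, which is the setting of semi--discrete optimal transport.

For $y=-\varrho\, e_d$, system \eqref{i1} is the incompressible porous media equation, and data with two values lead to the Muskat problem. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} was brought to that equation in \cite{CoFG}. It yields two--phase solutions for a flat interface \cite{Sz} and, for a short time, for regular curved interfaces \cite{CCF,FS,CFM,CFG}; see also \cite{LM}. The results we know for more phases concern regular interfaces \cite{CG,Wang}. Our interest is in any number of phases with arbitrary vector values. The relaxed problem is then a system, and the set of phases present varies from point to point.

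We start from an idea of Abbatiello and Feireisl \cite{AF}: convex integration only requires coefficients in the class
\[
\mathcal R=\{\text{functions that are continuous outside a set of measure zero}\}.
\]
In \cite{AF} the discontinuities are prescribed together with the data and the energy profile. Here they are created by the evolution, and the main task is to \emph{prove} that a suitable subsolution belongs to $\mathcal R$. To this end we add a bounded diffusive flux to a relaxation of Otto's type \cite{Otto}, in the spirit of flux--limited diffusion \cite{B03}. The flux is chosen to be coercive for every pair of phases. This allows a De Giorgi argument for the whole system, followed by a blow--up argument. Models for these two steps are \cite{DGK}, on the scalar total variation flow, and \cite{AG}, on functionals of linear growth. The two--phase constraint and the potentials used below go back to \cite{CoFG,Sz}.

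Section \ref{M} contains the main results and Section \ref{O} the oscillatory lemma. A subsolution is constructed in Section \ref{S}, and its regularity is established in Section \ref{C}. The proofs are completed in Section \ref{A}.

\section{Preliminaries, main results}\label{M}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, and $\PP$ is the orthogonal projection of $L^2(\Omega;\R^d)$ onto $(\nabla W^{1,2}(\Omega))^\perp$. The difference $\PP f-\PP_{\R^d}(1_\Omega f)$ is harmonic in $\Omega$, so the Calder\'on--Zygmund estimates give
\begin{equation}\label{CZ}
\|\PP f\|_{L^q(K)}\le C(K,q)\|f\|_{L^\infty(\Omega)},\qquad K\Subset\Omega,\ q<\infty .
\end{equation}

A bounded field $y\in C_{\rm weak}([0,\infty);L^2(\Omega;\R^d))$ is a \emph{weak solution} of \eqref{i1}, \eqref{i2} if, with $v=\PP y$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\beta(y)(\partial_t\varphi+v\cdot\nabla\varphi)=-\int_\Omega\beta(y_0)\varphi(0,\cdot)
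\end{equation}
for all $\varphi\in C^1_c([0,\infty)\times\overline\Omega)$ and all linear $\beta:\R^d\to\R$. It is \emph{renormalized} if \eqref{weak} holds for all continuous $\beta$. In that case $y(t,\cdot)$ is a rearrangement of $y_0$ for a.a. $t$.

\subsection{Data with finitely many values}

\begin{Theorem}\label{T1}
Let $y_0:\Omega\to\R^d$ be measurable and take finitely many values. Then \eqref{i1}, \eqref{i2} has a renormalized solution in $(0,\infty)\times\Omega$. If $\Omega$ is convex, this solution can be chosen so that
\[
y(t,\cdot)\to y_0^*\quad\text{in }L^q(\Omega;\R^d)\text{ as }t\to\infty,\qquad 1\le q<\infty .
\]
\end{Theorem}

No regularity of the level sets of $y_0$ is assumed. Collinear values give the Muskat problem with any number of fluids of equal viscosity.

\subsection{General bounded data}

\begin{Theorem}\label{T2}
Let $y_0\in L^\infty(\Omega;\R^d)$ and $\ep>0$. There is a weak solution of \eqref{i1}, \eqref{i2} that satisfies \eqref{weak} for all continuous $\beta$ whenever $\varphi(0,\cdot)=0$. The distribution of $y(t,\cdot)$ is the same for a.a. $t$, and its Wasserstein distance from that of $y_0$ is less than $\ep$. If $\Omega$ is convex, then $y(t,\cdot)$ converges in $L^2$ to the gradient $y^\infty$ of a convex function, and $\|y^\infty-y_0^*\|_{L^2}<\ep$.
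\end{Theorem}

\begin{Remark}
The convergence in Theorem \ref{T1} is false for general data. Take $y_0(x)=-x$. A renormalized solution satisfies $\|y(t)\|_{L^2}\le\|y_0\|_{L^2}$ and $\frac{d}{dt}\int_\Omega x\cdot y=\|v\|_{L^2}^2$, where $v=\PP(y-y_0)$. Hence
\[
\|y(t)-y_0\|_{L^2}^2\le2\int_\Omega x\cdot(y(t)-y_0)\le2\int_0^t\|y-y_0\|_{L^2}^2,
\]
and so $y\equiv y_0\ne y_0^*$. We do not settle whether every bounded datum admits a renormalized solution. Nor is there uniqueness in Theorem \ref{T1}: the gradient of a non--convex piecewise affine function also generates a stationary solution.
\end{Remark}

\section{Oscillatory lemma}\label{O}

\subsection{Subsolutions}

Fix distinct vectors $a_1,\dots,a_N\in\R^d$, $N\ge2$, and put $a_{ij}=a_i-a_j$. Constants may depend on $d$, $N$ and these vectors. We use the maximum norm on $\R^N$ and set
\[
\Sigma=\Big\{\theta\in[0,1]^N:\ \sum_i\theta_i=1\Big\},\qquad \bar y=\sum_i\theta_ia_i .
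\]
Fix a measurable $\theta_0:\Omega\to\Sigma$ with $\int_\Omega\theta_{0,i}>0$ for all $i$. We consider fields $U=(\theta,m)$, with $\theta\in\Sigma$ and $m_i\in L^\infty(0,\infty;L^2(\Omega;\R^d))$, that solve the linear problem
\begin{equation}\label{lin}
\int_0^\infty\!\!\int_\Omega(\theta_i\partial_t\varphi+m_i\cdot\nabla\varphi)=-\int_\Omega\theta_{0,i}\varphi(0,\cdot),\qquad v:=\sum_im_i=\PP\bar y,
\end{equation}
for $\varphi$ as in \eqref{weak}. We always take the representative of $\theta$ that is weakly continuous in time.

Let $B_{ij}$ be the open ball with diameter $[0,a_{ij}]$. For $\emptyset\ne I\subset\{1,\dots,N\}$, let $\UU_I$ be the set of states $(\theta,m)$ such that $\theta_k=0$ and $m_k=0$ for $k\notin I$, while
\[
\theta_i>0,\qquad v_i-v_j\in B_{ij}\qquad\text{for }i,j\in I,\ j\ne i,\qquad\text{where } v_i=m_i/\theta_i .
\]
This set is open in its affine hull. For $|I|\ge2$ and $U\in\UU_I$ put
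\[
\delta_{ij}=\dist(v_i-v_j,\partial B_{ij}),\qquad\delta(U)=\min\{1,\min_{i\ne j}\delta_{ij}\}.
\]

\begin{Definition}
A solution $U$ of \eqref{lin} is an \emph{$\mathcal R$--subsolution} if there are disjoint open sets $O_I$, whose union has full measure in $(0,\infty)\times\Omega$, such that on $O_I$ the field $U$ is continuous, $U\in\UU_I$, and $\theta\in C^{1/2}_{\rm loc}$.
\end{Definition}

Let $\psi$, $\mu$ have compact support in $(0,\infty)\times\Omega$. Suppose that $\psi,\nabla\psi,\nabla^2\psi,\mu$ are continuous, $\Delta\psi\in C^{1/2}$, and $\partial_t\Delta\psi+\Div\mu=0$. The associated \emph{$(i,j)$--perturbation} has the non--zero components
\begin{equation}\label{pert}
\theta_i'=-\theta_j'=\Delta\psi,\qquad m_i'=\mu,\qquad m_j'=L_{ij}\psi-\mu,\qquad L_{ij}\psi=a_{ij}\Delta\psi-\nabla(a_{ij}\cdot\nabla\psi).
\end{equation}
Since $L_{ij}\psi=\PP(a_{ij}\Delta\psi)$, adding it preserves \eqref{lin}. It also preserves $\int_\Omega\theta_k\ell$ for every $k$ and every affine function $\ell=\ell(x)$.

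\subsection{Plane waves}

A \emph{wave direction} for $I$ is a constant increment $U'$ whose non--zero components, for some $i\ne j$ in $I$, are
\[
\text{(a)}\ \ m_i'=-m_j'=w,\qquad\text{or}\qquad\text{(b)}\ \ \theta_i'=-\theta_j'=s,\quad m_i'=sw,\quad m_j'=s(b-w),
\]
where $s\in\R$, $w\in\R^d$, $b\in\partial B_{ij}$.

\begin{Lemma}[Oscillatory Lemma, basic form]\label{wave}
Let $U'$ be a wave direction, $D\subset(0,\infty)\times\Omega$ a ball, and $\ep>0$. There is a smooth $(i,j)$--perturbation supported in $D$ that stays within $\ep$ of the segment $[-U',U']$, and within $\ep$ of $U'$ on an open set of measure at least $|D|/3$.
\end{Lemma}

\begin{proof}
Let $h$ be smooth and periodic, with zero mean, $|h|\le1$, and $h=1$ on an interval of two fifths of the period. Let $h_2$ be periodic with $h_2''=h$. Let $\zeta\in C_c^\infty(D;[0,1])$ equal $1$ on a ball of measure $\frac9{10}|D|$.

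In case (a), take a unit vector $\xi\perp w$ and set
\[
\psi=0,\qquad\phi=k^{-1}\zeta h_2'(k\xi\cdot x),\qquad\mu=w(\xi\cdot\nabla\phi)-\xi(w\cdot\nabla\phi).
\]
In case (b) we have $b\perp a_{ij}-b$, so $b=a_{ij}-(a_{ij}\cdot\xi)\xi$ for some unit vector $\xi$. Set
\[
\psi=sk^{-2}\zeta h_2(k\xi\cdot(x-tw)),\qquad\mu=w\Delta\psi-\nabla(\partial_t\psi+w\cdot\nabla\psi).
\]
In both cases the perturbation is $\zeta hU'+O(1/k)$, and we take $k$ large.
\end{proof}

For an open set $\VV\subset\UU_I$, let $\VV^+$ consist of those $U$ for which some wave direction satisfies $[U-U',U+U']\subset\UU_I$ and $U+U'\in\VV$. The set $\VV^+$ is again open.

\begin{Lemma}\label{geom}
Let $|I|\ge2$, $c_*>0$, and $\VV=\{U\in\UU_I:\min_{j\in I}\theta_j<c_*\delta(U)\}$. Then $(\VV^+)^+=\UU_I$.
\end{Lemma}

\begin{proof}
Let $U\in\UU_I$ and $\rho_{kl}=(\theta_k^{-1}+\theta_l^{-1})^{1/2}$. Choose a pair minimizing $\delta_{ij}/\rho_{ij}$, labelled so that $\theta_j\le\theta_i$. Write $v_i-v_j=b-\delta_{ij}n$, where $n$ is the outer normal at $b\in\partial B_{ij}$.

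Add $\tau n$ to $m_i$ and subtract it from $m_j$, where $|\tau|\le\tau_*=\delta_{ij}/\rho_{ij}^2$. Then $v_i-v_j$ moves by $\tau\rho_{ij}^2n$. For $l\ne i,j$, the difference $v_i-v_l$ moves by
\[
|\tau|/\theta_i<\tau_*\rho_{ij}\rho_{il}\le\delta_{il},
\]
and similarly for $v_j-v_l$. Thus all other pairs keep a distance at least $2\delta_0$ from their spheres, for some $0<\delta_0<\min\{1,|a_{ij}|/2\}$. Taking $\tau$ close to $\tau_*$, we reach by a direction (a) a state with $v_i-v_j=b-\ep n$, where $\ep>0$ is as small as we wish.

From this state move in the direction (b) with $w=v_i$ and $|s|\le s_*=\theta_j(1-\ep/\delta_0)$. Only the velocity of phase $j$ changes, and
\[
v_i-v_j(s)=b-\frac{\theta_j\ep}{\theta_j-s}\,n,\qquad 0<\frac{\theta_j\ep}{\theta_j-s}\le\delta_0 .
\]
The segment therefore lies in $\UU_I$. At $s=s_*$ we have $\delta\ge\delta_0$, and the fraction of phase $j$ is $\theta_j\ep/\delta_0$. This state belongs to $\VV$ for small $\ep$.
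\end{proof}

\subsection{Removing a phase}

\begin{Lemma}\label{hole}
There are $c_*,\gamma_*>0$ with the following property. Let $U$ be an $\mathcal R$--subsolution and $X_0=(t_0,x_0)\in O_I$, $|I|\ge2$. Suppose that $\theta_j(X_0)<c_*\delta(U(X_0))$ for some $j\in I$.

Then there is an ellipsoid $E$, centered at $0$ and determined by $U(X_0)$ and $j$, such that for all small $r$ some perturbation supported in $X_0+rE$ has this effect: the new field lies in $\UU_{I\setminus\{j\}}$ on a compact set $F$ with $|\partial F|=0$ and $|F|\ge\gamma_*|rE|$, and it lies in $\UU_I$ on $O_I\setminus F$.
\end{Lemma}

\begin{proof}
Put $\ep=\theta_j(X_0)$ and $\delta'=\delta(U(X_0))/4$. Choose $i$ with $\theta_i(X_0)\ge1/N$; then $i\neq j$ if $c_*<1/N$. A Galilean transformation preserves the continuity equations, the sets $\UU_I$ and the form \eqref{pert}. We may therefore assume $v_j(X_0)=0$.

In the variables $s=\delta'(t-t_0)/r$, $\xi=(x-x_0)/r$, the field $\Theta=(\theta_j-\ep,m_j/\delta')$ is divergence free in $\R^{1+d}$. As $r\to0$, it tends to zero locally uniformly, and its first component does so in $C^{1/2}$.

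Take a smooth $\alpha:\R^d\to[0,1]$ with $\{\alpha=1\}=\{|\xi|\le1\}$ and $\{\alpha>0\}=\{|\xi|<2\}$. Take $Y\in C_c^\infty(\R;\R^d)$ with $|Y'|\le1$ and $|Y(0)|=4$. The field
\[
\mathcal H=(\mathcal H_0,\mathcal H_1)=\big(\alpha(\xi-Y(s))-\alpha(\xi),\ Y'(s)\alpha(\xi-Y(s))\big)
\]
is divergence free and compactly supported, and $|\mathcal H_1|\le1+\mathcal H_0$. The function $1+\mathcal H_0$ vanishes exactly on
\[
F=\{|\xi|\le1,\ |\xi-Y(s)|\ge2\},
\]
a compact set of positive measure with negligible boundary.

Let $D_R$ be the ball of radius $R$ in $\R^{1+d}$, and let $K$ be a smooth radial probability density supported in $\{4R<|\xi|<5R\}$. Fix $R$ and $K$ so that ${\rm supp}\,\mathcal H\subset D_R$ and $|K*\mathcal H|\le1/4$. All convolutions are in $\xi$. By Newton's theorem, $f-K*f=\Delta(G*f)$, where $G$ is the Newtonian kernel minus its convolution with $K$, and $G$ has compact support.

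Multiply $\Theta$ by a cut--off function and correct the divergence by the Bogovskii operator, which maps mean--zero functions in $L^q(D_{2R}\setminus\overline D_R)$ boundedly to $W_0^{1,q}$ \cite[Chapter III]{Galdi}. With $q$ large, we obtain a divergence free $\widetilde\Theta$, supported in $\overline D_{2R}$ and equal to $\Theta$ in $D_R$, that tends to zero in the same norms as $\Theta$.

Put $(\sigma_0,\mu_0)=\ep\mathcal H-\widetilde\Theta$, and use the $(j,i)$--perturbation with
\[
\psi=r^2G*\sigma_0,\qquad\mu=\delta'(\mu_0-K*\mu_0).
\]
It is supported in $D_{8R}$, which defines $E$ and $\gamma_*=|F|/|D_{8R}|$. The new pair $(\theta_j,m_j/\delta')$ equals
\[
(\ep,0)+\ep\mathcal H\ \text{ in }D_R,\qquad(\ep,0)-\ep K*\mathcal H+o(1)\ \text{ in }D_{8R}\setminus D_R .
\]
Hence $|m_j|\le\delta'\theta_j$, and $\theta_j$ vanishes exactly on $F$. By the Schauder estimates, $\theta_i$ and $m_i$ change by at most $C\ep+o(1)$. As $\theta_i(X_0)\ge1/N$ and $|v_i(X_0)|\le|a_{ij}|$, the new $v_i$ is within $\delta'$ of $v_i(X_0)$ if $c_*$ is small. The other velocities are within $o(1)$ of their values at $X_0$. All constraints therefore persist.
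\end{proof}

\subsection{Almost everywhere continuous coefficients}

\begin{Lemma}[Oscillatory Lemma, general coefficients]\label{OL}
For every $\mathcal R$--subsolution $(\theta,m)$ there is a solution $(\chi,\widetilde m)$ of \eqref{lin} such that
\[
\chi_i\in\{0,1\},\qquad\widetilde m_i=\chi_i\sum_k\widetilde m_k\quad\text{a.e.},\qquad\int_\Omega\chi_i(t)\ell=\int_\Omega\theta_i(t)\ell
\]
for all $i$, all $t\ge0$ and all affine $\ell=\ell(x)$.
\end{Lemma}

\begin{proof}
We work in each slab $(T,T+1)\times\Omega$, $T=0,1,\dots$, separately. Let $O$ be the part of $O_I$ in the slab, $|I|\ge2$. Take $\VV$ from Lemma \ref{geom}, with $c_*$ from Lemma \ref{hole}.

By Lemmas \ref{wave}, \ref{geom} and continuity, every sufficiently small ball centered at a given point of $O$ carries a perturbation that keeps $U$ in $\UU_I$ and moves it into $\VV^+$ on a third of the ball. By Vitali's theorem, finitely many disjoint such balls cover half of $O$. We obtain $U\in\VV^+$ on an open set of measure at least $|O|/6$. Repeating the step there gives $U\in\VV$ on an open set of measure at least $|O|/36$. On that set we apply Lemma \ref{hole} in the same way; its ellipsoids have locally bounded eccentricity. A phase is then removed on a set of measure at least $\gamma_*|O|/72$.

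Doing this for every $I$ with $|I|\ge2$, we get a new $\mathcal R$--subsolution. Let $\mathfrak n(t,x)$ be the number of phases present. The integral of $\mathfrak n-1$ over the slab has been multiplied by at most $1-\gamma_*/(72N)$, and nothing has changed where $\mathfrak n=1$. Iteration thus yields a sequence that is eventually constant at a.a. points, with $\mathfrak n=1$ in the limit.

Since $v$ is a convex combination of the $v_k$, we have $|m_i|\le|v|+\max|a_{kl}|$. As $v=\PP\bar y$, the sequence is bounded in $L^\infty(0,\infty;L^2)$. Hence \eqref{lin} and the moment identities pass to the limit.
\end{proof}

\section{Construction of a subsolution}\label{S}

Set $\kappa=\frac18\min_{i\ne j}|a_{ij}|$, $\Phi(g)=g/\sqrt{1+|g|^2}$ and $H(\theta)=\sum_i\theta_i\log\theta_i$. Let $\mathcal Z$ be the set of measurable fields $Z_{ik}=-Z_{ki}$ on $(0,\infty)\times\Omega$ with $|Z_{ik}|\le1$. It is convex, and compact and metrizable in the weak--$*$ topology. Write
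\begin{equation}\label{u}
z_i=\sum_k\theta_kZ_{ik},\qquad u_i=\sum_k\theta_k\big(\tfrac12a_{ik}-\kappa Z_{ik}\big)=\tfrac12(a_i-\bar y)-\kappa z_i .
\end{equation}
Then
\begin{equation}\label{strict}
\sum_i\theta_iu_i=0,\qquad|u_i-u_j-\tfrac12a_{ij}|\le\tfrac14|a_{ij}| .
\end{equation}
We also write $g_i=\nabla\log\theta_i$ and $g_{ik}=g_i-g_k$.

\subsection{Approximate problem}

For $\nu>0$ consider
\begin{equation}\label{app}
\partial_t\theta_i+\Div\big(\theta_i(v+u_i)\big)=\nu\Delta\theta_i,\qquad v=\PP\bar y,\qquad\theta(0)=\theta_0,
\end{equation}
with zero total flux through $\partial\Omega$.

\begin{Lemma}
There are $Z\in\mathcal Z$ and a weak solution $\theta\in L^2_{\rm loc}([0,\infty);W^{1,2}(\Omega))$ of \eqref{app} with values in $\Sigma$, such that each $\theta_i$ is continuous and positive in $(0,\infty)\times\Omega$, and $Z_{ik}=\Phi(g_{ik})$.
\end{Lemma}

\begin{proof}
First fix $Z\in\mathcal Z$. In the flux $\theta_i(v+u_i)$, with $u_i$ given by the sum in \eqref{u}, replace $\theta$ everywhere by $\theta^+/\max\{1,\sum_k\theta_k^+\}$. The flux becomes a bounded continuous map on $L^2$, so Schauder's fixed point theorem gives a solution on any $(0,T)$. Testing by the negative part shows $\theta_i\ge0$. The sum $\varsigma=\sum_i\theta_i$ solves
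\[
\partial_t\varsigma+\Div(\min\{\varsigma,1\}v)=\nu\Delta\varsigma,
\]
and testing by $\varsigma-1$ gives $\varsigma=1$. Thus $\theta$ solves \eqref{app}.

For the difference $w$ of two solutions with values in $\Sigma$, the term $\int w_iv\cdot\nabla w_i$ vanishes, and
\[
\tfrac12\tfrac{d}{dt}\|w\|_{L^2}^2+\nu\|\nabla w\|_{L^2}^2\le C\|w\|_{L^2}\|\nabla w\|_{L^2}.
\]
So $\theta=\theta[Z]$ is unique and global. By uniqueness and the Aubin--Lions lemma \cite{Simon}, $Z\mapsto\theta[Z]$ is continuous, strongly in $L^2L^2$ and weakly in $L^2W^{1,2}$, on bounded time intervals. The corresponding bounds are uniform on intervals of unit length.

Each $\theta_i$ solves a linear parabolic equation with drift in $L^\infty L^q_{\rm loc}$, $q>d$. Non--negative solutions of such equations are continuous and satisfy Harnack's inequality \cite{AS}. Since $\theta_i$ has positive mass, it is positive.

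Testing by $\log(\theta_i+\ep)$ and letting $\ep\to0$ gives
\begin{equation}\label{ent}
\frac{d}{dt}\int_\Omega H(\theta)+4\nu\sum_i\int_\Omega|\nabla\sqrt{\theta_i}|^2+\kappa\sum_{i<k}\int_\Omega\theta_i\theta_k\,g_{ik}\cdot Z_{ik}=\frac12\int_\Omega\Div\bar y .
\end{equation}
Let $J(\zeta,g)=\zeta\cdot g+\sqrt{1-|\zeta|^2}$, whose unique maximum point in $\zeta$ is $\Phi(g)$. With $\theta=\theta[Z]$, define
\[
\mathcal F(Z,Z')=\sum_{i<k}\int_0^\infty e^{-t}\int_\Omega\theta_i\theta_k\big[J(Z'_{ik},g_{ik})-J(Z_{ik},g_{ik})\big].
\]
This function is concave in $Z'$ and vanishes for $Z'=Z$. It is also lower semicontinuous in $Z$. Indeed, $\theta_i\theta_kg_{ik}=\theta_k\nabla\theta_i-\theta_i\nabla\theta_k$ depends weakly continuously on $Z$, and $-\sqrt{1-|\zeta|^2}$ is convex. The remaining term, which contains $-g_{ik}\cdot Z_{ik}$, is lower semicontinuous by \eqref{ent} integrated against $e^{-t}$.

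Under these three conditions on a compact convex set, Ky Fan's inequality \cite{Fan} provides $Z$ with $\mathcal F(Z,Z')\le0$ for all $Z'$. The choice $Z'_{ik}=\Phi(g_{ik})$ forces $Z=Z'$.
\end{proof}

We record two properties of these solutions. As $\Phi$ is odd and monotone,
\begin{equation}\label{pair}
g_{ij}\cdot(z_i-z_j)=\sum_k\theta_k(g_{ik}-g_{jk})\cdot\big(\Phi(g_{ik})-\Phi(g_{jk})\big)\ge(\theta_i+\theta_j)(|g_{ij}|-1)_+ ,
\end{equation}
where we kept only the terms $k=i,j$. Next, for a convex $\eta\in C^{1,1}_{\rm loc}((0,\infty)^N)$ with partial derivatives $\eta_i$, the chain rule gives
\begin{equation}\label{chain}
\partial_t\eta+\Div\Big(\eta v+\sum_i\eta_i\theta_iu_i\Big)-\nu\Delta\eta\le\sum_i\theta_iu_i\cdot\nabla[\eta_i(\theta)]
\end{equation}
in $\mathcal D'((0,\infty)\times\Omega)$.

\subsection{Vanishing viscosity limit}

Let $\theta^n$ be the solution for $\nu=1/n$. The right--hand side of \eqref{ent} is a bounded boundary integral, and $\nabla\theta_i=\sum_k\theta_i\theta_kg_{ik}$. Therefore
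\begin{equation}\label{BV}
\int_T^{T+1}\!\!\int_\Omega\big(|\nabla\theta^n|+\tfrac1n|\nabla\theta^n|^2\big)\le C\qquad\text{uniformly in }n\text{ and }T\ge0 .
\end{equation}
By the Aubin--Lions lemma and \eqref{CZ}, a subsequence satisfies $\theta^n\to\theta$ a.e., $Z^n\to Z$ weakly--$*$, and $v^n\to v$ in $L^2((0,T)\times\Omega)$ and in $L^q_{\rm loc}$ for all $q<\infty$. With $u_i$ given by \eqref{u}, the fields $\theta$ and $m_i=\theta_i(v+u_i)$ solve \eqref{lin}. The spatial gradient $D\theta$ is a measure obeying the first bound in \eqref{BV}. From \eqref{chain} with $\eta=H$ we get
\begin{equation}\label{entlim}
\partial_tH(\theta)+\Div\Big(H(\theta)v+\sum_iu_i\,\theta_i\log\theta_i\Big)\le\tfrac12\Div\bar y .
\end{equation}

\section{Continuity almost everywhere}\label{C}

\begin{Proposition}\label{reg}
The limit $(\theta,m)$ is an $\mathcal R$--subsolution.
\end{Proposition}

The proof occupies this section. For $\Lambda\ge1$, $X=(t,x)$ and $\sigma>0$ we write
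\begin{gather*}
Q_r=Q_r^\Lambda(X)=(t-\Lambda r^2,t+\Lambda r^2)\times B_r(x),\qquad[\theta-c]_Q=\limsup_{n\to\infty}\,\sup_Q|\theta^n-c|,\\
\Sigma_{I,\sigma}=\{c\in\Sigma:\ c_i\ge\sigma\text{ for }i\in I,\ c_k=0\text{ for }k\notin I\}.
\end{gather*}

\subsection{De Giorgi iteration}

\begin{Lemma}\label{DG}
Let $\mathcal C_R=(-R,R)\times B_R$, $M\ge1$, $0\le\nu\le1$, $\|f\|_{L^{2d}(\mathcal C_1)}\le M$, and $\mathcal C_1\supset E_0\supset E_1\supset\dots$ Suppose that, for every $l\ge0$,
\begin{gather*}
\partial_t\eta^l+\Div F^l-\nu\Delta\eta^l+M^{-1}|DS^l|\le M1_{E_l}\quad\text{in }\mathcal D'(\mathcal C_1),\\
M^{-1}4^{-l}1_{E_{l+1}}\le\eta^l,\,|S^l|\le M1_{E_l},\qquad|F^l|\le f1_{E_l}.
\end{gather*}
If $|E_0|\le\ep_0(M,d)$, then $\mathcal C_{1/2}\cap\bigcap_lE_l$ is a null set.
\end{Lemma}

\begin{proof}
Put $R_l=\frac12+2^{-l-1}$ and $Y_l=|E_l\cap\mathcal C_{R_l}|$. Let $\zeta$ be a cut--off function between $\mathcal C_{R_{l+1}}$ and $\mathcal C_{R_l}$. Testing by $\zeta$ up to an arbitrary time gives
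\[
\operatorname*{ess\,sup}_t\int\zeta\eta^l+\iint|D(\zeta S^l)|\le C4^lY_l^{1-\frac1{2d}}.
\]
Let $A(t)$ be the time slices of $E_{l+1}\cap\mathcal C_{R_{l+1}}$. By this bound and the Sobolev inequality in $BV$, both $\operatorname{ess\,sup}|A(t)|$ and $\int|A(t)|^{1-1/d}\,dt$ are at most $C16^lY_l^{1-\frac1{2d}}$. Hence
\[
Y_{l+1}\le\big(C16^lY_l^{1-\frac1{2d}}\big)^{1+\frac1d}.
\]
As $(1-\frac1{2d})(1+\frac1d)>1$, we get $Y_l\to0$ for small $Y_0$.
\end{proof}

\subsection{Truncated entropies}

\begin{Lemma}\label{sup}
Given $\sigma,\gamma\in(0,1)$ and $K\ge1$, there is $\ep_1>0$ with the following property. Let $c\in\Sigma_{I,\sigma}$, $Q_r\Subset(0,\infty)\times\Omega$ and $\omega=\Lambda r\le1$. Suppose that either $\omega=1$, or $\theta_k^n\to0$ uniformly in $Q_r$ for all $k\notin I$. If
\[
[\theta-c]_{Q_r}\le\omega,\qquad\fint_{Q_r}|\theta-c|\le\ep_1\omega,\qquad\fint_{Q_r}|\omega v|^{2d}\le K^{2d},
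\]
then $[\theta-c]_{Q_{r/2}}\le\gamma\omega$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the entropy.} Let $0<h\le h_0\le\min\{\sigma/2,1/(2N)\}$. Let $\mathcal K_h$ be the convex cone generated by the box $\prod_i[(c_i-h)_+,c_i+h]$. For $\theta\in(0,\infty)^N$ define
\[
\eta(\theta)=\min_{\xi\in\mathcal K_h}\sum_i\Big(\theta_i\log\frac{\theta_i}{\xi_i}-\theta_i+\xi_i\Big).
\]
The sum is jointly convex in $(\theta,\xi)$, so $\eta$ is convex. The minimizer $\xi$ is unique and continuous in $\theta$, and $\eta_i=\log(\theta_i/\xi_i)$.

Write $\xi=\lambda\pi$ with $\pi$ in the box. By optimality, $\pi_i$ is the point of the $i$-th interval nearest to $\theta_i/\lambda$, and $\sum\xi_i=\sum\theta_i$. Set
\[
S=S_h=\theta/\lambda-\pi,\qquad A=\{i:S_i\ne0\},\qquad\theta_A=\sum_{i\in A}\theta_i,\qquad\pi_A=\sum_{i\in A}\pi_i .
\]
Then $\sum_iS_i=0$, and $S=0$ exactly on $\mathcal K_h$. If $A\ne\emptyset$, the $\pi_i$ with $i\in A$ are positive endpoints of their intervals, and $\lambda=\theta_A/\pi_A$. Thus $\xi$ and $S$ are continuous selections of finitely many smooth functions of $\theta$. In particular they are locally Lipschitz, and $\eta\in C^{1,1}_{\rm loc}$.

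Now let $\theta\in\Sigma$. Then $|\lambda^{-1}-1|=|\sum\pi_i-1|\le Nh$, so $\frac23\le\lambda\le2$. It follows that
\begin{equation}\label{Sprop}
\begin{gathered}
|\theta-c|\le h\ \Rightarrow\ S_h=0\ \Rightarrow\ |\theta-c|\le(N+1)h,\qquad|S_h|\le|\theta-c|+Nh,\\
h'>h,\ S_{h'}\ne0\ \Rightarrow\ |S_h|>h'-h .
\end{gathered}
\end{equation}
If $A\ne\emptyset$, some $S_i$ is negative. This requires $i\in I$, and so $\theta_A=\lambda\pi_A\ge\sigma/3$.

\emph{Step 2: the entropy inequality.} We evaluate these functions at $\theta^n$ and omit $n$. Let $g_A=\sum_{i\in A}\theta_ig_i/\theta_A$. Almost everywhere,
\[
\theta_i\nabla\eta_i=\lambda\nabla S_i=\begin{cases}\theta_i(g_i-g_A),&i\in A,\\0,&i\notin A.\end{cases}
\]
Since $\sum S_i=0$, the right--hand side of \eqref{chain} equals $\frac\lambda2\Div\sum_iS_ia_i-\kappa\mathcal D$. Here $\mathcal D=0$ if $A=\emptyset$, and otherwise
\[
\mathcal D=\sum_{i\in A}\theta_i(g_i-g_A)\cdot z_i=\frac1{2\theta_A}\sum_{i,j\in A}\theta_i\theta_j\,g_{ij}\cdot(z_i-z_j).
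\]
Choose $j\in A$ with $\theta_j\ge\theta_A/N$ and keep only the pairs containing $j$. From \eqref{pair} and $\sum_A\theta_i|g_i-g_A|\le2\sum_A\theta_i|g_{ij}|$ we get
\[
\mathcal D\ge\frac{\sigma}{3N^2}\sum_{i\in A}\theta_i(|g_{ij}|-1)_+\ge\frac{\sigma}{3N^2}\Big(\frac13\sum_i|\nabla S_i|-1\Big).
\]
As $|\lambda-1|\le2Nh$, we can fix $h_0=h_0(\sigma)$ so small that $\frac{\lambda-1}2\Div\sum S_ia_i$ is absorbed. With $c_1=c_1(\sigma)>0$ we obtain
\begin{equation}\label{trunc}
\partial_t\eta+\Div(\eta v+q)-\nu\Delta\eta+c_1|\nabla S|\le C1_{\{S\ne0\}},\qquad q=\sum_i\big(\eta_i\theta_iu_i-\tfrac12S_ia_i\big).
\end{equation}
Let $\pi_*=\min_{i\in A}\pi_i$. Pinsker's inequality and $\log s\le s-1$ give
\begin{equation}\label{bounds}
\tfrac29|S|^2\le\eta\le C|S|^2/\pi_*,\qquad|q|\le C|S|/\pi_* .
\end{equation}
Always $\pi_*\ge h$. If $\theta_k\le h/2$ for all $k\notin I$, then $A\subset I$ and $\pi_*\ge\sigma/2$.

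\emph{Step 3: scaling.} Take
\[
h=\tfrac\omega2\min\{h_0,\gamma/(N+1)\},\qquad h_l=(2-2^{-l})h,\qquad E_l=\{S_{h_l}(\theta^n)\ne0\}.
\]
Under either hypothesis of the lemma, for large $n$ we have $|S|\le C\omega$ and $\pi_*\ge1/C$ in $Q_r$, with $C=C(\sigma,\gamma)$. Map $Q_r$ onto $\mathcal C_1$ and multiply \eqref{trunc} by $r/\omega$. By \eqref{Sprop} and \eqref{bounds}, Lemma \ref{DG} applies to $\eta/\omega^2$ and $S/\omega$, with $f=C(1+\omega|v^n|)$, viscosity $\Lambda/n$, and $M=M(\sigma,\gamma,K)$.

The set $E_0\subset\{|\theta^n-c|>h\}$ has small relative measure if $\ep_1$ is small and $n$ is large. Hence $S_{2h}(\theta^n)=0$ in $Q_{r/2}$, and \eqref{Sprop} gives the claim.
\end{proof}

\subsection{Absent phases}

Almost every point $X_0=(t_0,x_0)$ has the following three properties. Here $p^0$ is the density of the absolutely continuous part of $D\theta$ at $X_0$, and $\Lambda$ runs through the powers of $4$.
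\begin{itemize}
\item[(G1)] For $f=\theta$, $m$, $|v|^{2d}$ and $1_{\{\theta_k>0\}}$, the mean of $|f-f(X_0)|$ over $(t_0-\tau,t_0+\tau)\times B_r(x_0)$ tends to zero as $(\tau,r)\to0$.
\item[(G2)] For all large $\Lambda$ and all $r\le1/\Lambda$, we have $|D\theta|(Q_r^\Lambda)\le\sqrt\Lambda\,|Q_r^\Lambda|$.
\item[(G3)] For every $\Lambda$, we have $|D\theta-p^0\,dx\,dt|(Q_r^\Lambda)=o(|Q_r^\Lambda|)$ as $r\to0$.
\end{itemize}
Property (G1) is the strong differentiation theorem \cite{JMZ}, valid for $f\in L^q_{\rm loc}$, $q>1$. Property (G3) is Lebesgue's theorem for parabolic cylinders. For (G2), rescaling time shows that the weak type $(1,1)$ constant of the maximal operator does not depend on $\Lambda$. The exceptional set thus has locally measure $O(\Lambda^{-1/2})$, and the Borel--Cantelli lemma applies.

Fix such a point. Put $c^0=\theta(X_0)$, $I=\{i:c_i^0>0\}$, $\sigma=\frac12\min_{i\in I}c^0_i$ and $K=|v(X_0)|+1$.

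\begin{Lemma}\label{absent}
There is a neighborhood $O\Subset(0,\infty)\times\Omega$ of $X_0$ such that, for $k\notin I$,
\[
\theta_k^n\to0\ \text{ uniformly in }O,\qquad\nabla\theta_k^n\to0\ \text{ in }L^1(O).
\]
\end{Lemma}

\begin{proof}
By (G1) and Lemma \ref{sup} with $\Lambda=1/r$, for each $\gamma>0$ there is a neighborhood of $X_0$ in which $|\theta^n-c^0|\le2\gamma$ for large $n$.

Fix $j\in I$ and $k\notin I$, omit $n$, and put $s=\theta_k/\theta_j$. Let $b\in C^{1,1}_{\rm loc}(0,\infty)$ be concave. Then $B=b-sb'$ is non--decreasing and $\eta=-\theta_jb(s)$ is convex. The right--hand side of \eqref{chain} is
\[
\theta_j\nabla B\cdot\big(\tfrac12a_{kj}-\kappa(z_k-z_j)\big),\qquad\text{where }\nabla B=sB'g_{kj}.
\]
By \eqref{pair}, it is at most
\[
\tfrac12c_j^0\Div(Ba_{kj})+(C\gamma-\kappa\theta_j^2)|\nabla B|+\kappa sB'.
\]
Fixing $\gamma$ small, we get near $X_0$, with constants $c_2>0$ and $C$ independent of $b$,
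\begin{equation}\label{conc}
\partial_t\eta+\Div F-\nu\Delta\eta+c_2|\nabla B|\le\kappa sB',\qquad|F|\le C(1+|v|)(|b|+|B|).
\end{equation}
We use this three times, shrinking the neighborhood each time.

First take $b=s/(s+\ep)$, so that $B=b^2$ and $sB'\le2B$. Let $n\to\infty$ and then $\ep\to0$, taking weak limits of $F$. For the limit field and $E=\{\theta_k>0\}$ we obtain
\[
-\partial_t(\theta_j1_E)+\Div F+c_2|D1_E|\le C1_E,\qquad|F|\le C(1+|v|)1_E .
\]
Reverse time and rescale $t$ and $x$ by the same small factor. By (G1), the set $E$ has density zero at $X_0$. Lemma \ref{DG} with $E_l=E$ shows that $\theta_k=0$ a.e. near $X_0$.

Next take $b=-(s-h_l)_+^2$ with $h_l=(2-2^{-l})h$, so that $B=(s^2-h_l^2)_+$. In a fixed cylinder, the measure of $\{\theta_k^n/\theta_j^n>h\}$ tends to zero. Lemma \ref{DG} gives $\theta^n_k/\theta^n_j\le2h$ in the half cylinder for large $n$. As $h>0$ is arbitrary, the convergence is uniform.

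Finally take $b=-s\log s$, so that $B=s$. Then \eqref{conc} gives $\nabla s\to0$ in $L^1$ near $X_0$. By \eqref{BV}, the same holds for $\nabla\theta_k=\theta_j\nabla s+s\nabla\theta_j$.
\end{proof}

\subsection{Decay of the excess}

Put $P=|p^0|+1$. An affine map $\ell(x)=c+p(x-x_1)$ is \emph{compatible} if $\sum_i\ell_i=1$ and $\ell_k=0$ for $k\notin I$.

\begin{Lemma}\label{excess}
For each $\Lambda\ge1$ there are $C$, $\ep_2>0$ and a dyadic $\tau\in(0,\frac14]$ with the following property. Let $Q_r=Q_r^\Lambda(t_1,x_1)\subset O$, and let $\ell$ be compatible with $c\in\Sigma_{I,\sigma}$ and $|p|\le P$. Suppose that
\begin{equation}\label{hyp}
[\theta-c]_{Q_r}\le\Lambda r,\qquad\fint_{Q_r}|\theta-\ell|^2\le\ep^2r^2,\qquad r^{1/4}\le\ep\le\ep_2 .
\end{equation}
Then there are constant vectors $f_i$ and a compatible $\ell'=c'+p'(x-x_1)$ such that
\[
\fint_{Q_{r/2}}|\theta_iu_i-f_i|\le C\ep,\qquad|c'-c|+r|p'-p|\le C\ep r,\qquad\fint_{Q_{\tau r}}|\theta-\ell'|^2\le(\tau^{1/4}\ep)^2(\tau r)^2 .
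\]
\end{Lemma}

\begin{proof}
The indices $i,j$ run through $I$, and constants may depend on $\sigma,P,\Lambda,O$. On $\mathcal Q_1=Q_1^\Lambda(0)$ put
\[
w_i(s,\xi)=r^{-1}(\theta_i^n-\ell_i)(t_1+r^2s,x_1+r\xi),\qquad R=\Big|\sum_i\nabla w_i\Big| .
\]
The other fields are composed with the same change of variables, and $g_{ij}$ refers to $\theta^n$. For large $n$, \eqref{hyp}, Lemma \ref{absent} and \eqref{CZ} with $q=2d$ give
\begin{equation}\label{small}
|w|\le C,\qquad\int_{\mathcal Q_1}\big(|w|^2+R+r+r|v^n|\big)\le C(\ep^2+r^{1/2})\le C\ep^2 .
\end{equation}

\emph{Step 1: energy estimate.} Define
\[
p_{ij}=\frac{p_i}{c_i}-\frac{p_j}{c_j},\qquad G_{ij}[w]=\frac{\nabla w_i}{c_i}-\frac{\nabla w_j}{c_j},\qquad\EE=\sum_{i,j}\min\{|g_{ij}-p_{ij}|,|g_{ij}-p_{ij}|^2\}.
\]
We have
\[
|g_{ij}-p_{ij}-G_{ij}[w]|\le Cr(1+|\nabla w|),\qquad\nabla w_i=\sum_jc_ic_jG_{ij}[w]+c_i\sum_j\nabla w_j .
\]
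For small $r$ this yields
\begin{equation}\label{grad}
|\nabla w|\le C(\sqrt\EE+\EE+r+R).
\end{equation}
Since $|\theta^n-c|\le Cr$, there are constant vectors $f_i$ with
\[
\theta_i^nu_i^n=f_i-A_i+O(r),\qquad A_i=\kappa\sum_jc_ic_j\big(\Phi(g_{ij})-\Phi(p_{ij})\big).
\]
Equation \eqref{app} becomes
\begin{equation}\label{resc}
\partial_sw_i+rv^n\cdot(p_i+\nabla w_i)=\Div(A_i+O(r))+\tfrac1n\Delta w_i .
\end{equation}
The map $\Phi$ is bounded together with its first two derivatives, and $D\Phi$ is positive definite. As the $p_{ij}$ are bounded, it follows that $|A|^2\le C\EE$ and
\begin{gather}
\sum_ic_i^{-1}A_i\cdot\nabla w_i=\frac\kappa2\sum_{i,j}c_ic_j\big(\Phi(g_{ij})-\Phi(p_{ij})\big)\cdot G_{ij}[w]\ge C^{-1}\EE-Cr(1+|\nabla w|),\nonumber\\
\Big|A_i-\kappa\sum_jc_ic_jD\Phi(p_{ij})G_{ij}[w]\Big|\le C\EE+Cr(1+|\nabla w|).\label{linz}
\end{gather}
Test \eqref{resc} by $\zeta^2w_i/c_i$, where $\zeta$ is a cut--off function. Since $\Div v^n=0$, the transport term contributes at most $Cr\int|v^n|$. The terms $r\zeta^2|\nabla w|$ are handled by \eqref{grad}. For small $\ep_2$, \eqref{small} gives
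\begin{equation}\label{cacc}
\sup_{|s|<9\Lambda/16}\int_{B_{3/4}}|w|^2+\int_{\mathcal Q_{3/4}}\EE\le C\ep^2 .
\end{equation}
Letting $n\to\infty$ in the resulting bound for $\theta_i^nu_i^n-f_i$ proves the first assertion.

\emph{Step 2: blow--up.} Consider any sequence of data satisfying the hypotheses, with $\ep\to0$. For each member choose $n\ge1/\ep$ so large that Step 1 applies and $\fint_{Q_r}|\theta^n-\theta|^2\le\ep^4r^2$. Put $W=w/\ep$.

By \eqref{small}--\eqref{cacc}, in $\mathcal Q_{3/4}$ the functions $W$ are bounded in $L^1W^{1,1}$, and $\partial_sW$ is the divergence of a field bounded in $L^1$. So they are precompact in $L^1$. Moreover, $|w|\le C$ and \eqref{grad} give
\[
\big|\nabla W_i^2\big|\le C\ep^{-2}(|w|^2+\EE+r+R).
\]
Hence $W_i^2$ is bounded in $L^\infty L^1\cap L^1W^{1,1}\subset L^{1+1/d}$, and the $W$ are precompact in $L^2$.

Along a subsequence, $c$ and $p$ converge and $W\to W^\infty$ in $L^2(\mathcal Q_{3/4})$. By \eqref{resc} and \eqref{linz},
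\[
\partial_sW_i^\infty=\kappa\Div\sum_jc_ic_jD\Phi(p_{ij})G_{ij}[W^\infty],\qquad\sum_iW_i^\infty=0 .
\]
This system has constant coefficients. It is uniformly parabolic on the hyperplane $\{\sum W_i=0\}$ with the scalar product $\sum W_iW_i'/c_i$. Thus $W^\infty$ is smooth, $|W^\infty(0)|+|\nabla W^\infty(0)|\le C_0$, and
\[
|W^\infty-W^\infty(0)-\nabla W^\infty(0)\xi|\le C_0\tau^2\quad\text{in }\mathcal Q_\tau,\ \tau\le\tfrac14,
\]
with $C_0$ independent of the sequence. Fix $\tau$ with $C_0\tau^2\le\frac12\tau^{5/4}$. The map
\[
\ell'=\ell+\ep r\big(W^\infty(0)+\nabla W^\infty(0)\xi\big)
\]
then satisfies the remaining assertions far along the subsequence. If no suitable $\ep_2$ existed, a sequence of counterexamples would contradict this.
\end{proof}

\subsection{Proof of Proposition \ref{reg}}

\emph{Step 1: the initial scale.} For any constant matrix $p$ and cylinders centered at $X_0$,
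\begin{equation}\label{poinc}
\fint_{Q_r}|\theta-c^0-p(x-x_0)|\le Cr\sup_{\rho\le r}\Big(\frac{|D\theta-p\,dx\,dt|(Q_\rho)}{|Q_\rho|}+\Lambda\fint_{Q_\rho}|m-m(X_0)|\Big),
\end{equation}
with $C$ independent of $\Lambda$. Indeed, Poincar\'e's inequality compares $\theta(t)-p(x-x_0)$ with a smooth radial mean of $\theta(t)$ over $B_r$. By \eqref{lin}, this mean oscillates in time by at most $C\Lambda r\fint_{Q_r}|m-m(X_0)|$. This proves \eqref{poinc} with some constant in place of $c^0$. Summing the differences of these constants over dyadic radii and using (G1), we may replace it by $c^0$.

Take $\ep_1$ from Lemma \ref{sup} with $\gamma=1/4$. By (G1), (G2) and \eqref{poinc} with $p=0$, we can fix $\Lambda\ge(P+1)/\ep_1$ such that, for all $r\le1/\Lambda$,
\[
Q_r\subset O,\qquad\fint_{Q_r}|\theta-c^0|\le\ep_1\Lambda r,\qquad\fint_{Q_r}|v|^{2d}\le K^{2d}.
\]
Starting from the trivial bound at $r=1/\Lambda$, Lemma \ref{sup} gives by induction
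\[
[\theta-c^0]_{Q_r}\le\Lambda r/2\qquad\text{for }r=2^{-l}/\Lambda,\ l\ge1 .
\]
Let $\ell^0=c^0+p^0(x-x_0)$, which is compatible. The last bound, (G3) and \eqref{poinc} yield $\fint_{Q_r}|\theta-\ell^0|^2=o(r^2)$.

Consequently, for any small $\ep$ there is $r_0$ such that \eqref{hyp} holds with $r=r_0$ and $\ell=\ell^0$ at every center $X_1$ close to $X_0$. To check the first condition, note that $Q_{r_0}(X_1)$ is half of the cylinder $Q_{2r_0}(X_1)\subset Q_{4r_0}(X_0)$. On $Q_{2r_0}(X_1)$ we have $[\theta-c^0]\le2\Lambda r_0$, and the mean of $|\theta-c^0|$ is at most $2(P+1)r_0$. The velocity condition in Lemma \ref{sup} holds on all small cylinders, since by \eqref{CZ}
\[
\Big(\fint_{Q_r}|\Lambda rv|^{2d}\Big)^{1/(2d)}\le C\Lambda r^{1/2}.
\]
That lemma gives $[\theta-c^0]_{Q_{r_0}(X_1)}\le\Lambda r_0/2$, and $|\ell^0(x_1)-c^0|\le\Lambda r_0/2$ for $X_1$ close to $X_0$.

\emph{Step 2: iteration.} Suppose the hypotheses of Lemma \ref{excess} hold at $X_1$ for $(r,\ep,\ell)$, with $\ep$ small compared with $\tau$. For $2\tau r\le\rho\le r$ we have
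\[
\fint_{Q_\rho}|\theta-c|\le P\rho+\tau^{-(d+2)/2}\ep r\le(P+1)\rho\le\ep_1\Lambda\rho .
\]
Repeated use of Lemma \ref{sup} gives $[\theta-c]_{Q_{\tau r}}\le\Lambda\tau r/2$. Also $|c'-c|\le C\ep r\le\Lambda\tau r/2$. Hence \eqref{hyp} holds for $(\tau r,\tau^{1/4}\ep,\ell')$. The increments of $c$ and $p$ are bounded by a geometric series of size $C\ep$, so the conditions $c\in\Sigma_{I,\sigma}$ and $|p|\le P$ persist.

It follows that, for all $X_1$ near $X_0$ and all small $r$, the oscillation of $\theta$ in $Q_r(X_1)$ is at most $Cr$, and the mean oscillation of $\theta_iu_i$ is at most $Cr^{1/4}$. Thus $\theta\in C^{1/2}$ near $X_0$, with $\theta_i>0$ exactly for $i\in I$. By Campanato's criterion, $\theta_iu_i$ is continuous there.

\emph{Step 3: the velocity.} Let $\zeta(x)$ be a cut--off function with small support, equal to $1$ near $x_0$. By the Schauder estimates, $\PP_{\R^d}(\zeta\bar y)$ is continuous for $t$ near $t_0$. Its difference from $v$ is harmonic in $x$ near $x_0$, and is bounded and weakly continuous in time with values in $L^2$. So $v$, and with it $m$, is continuous near $X_0$. By \eqref{strict}, $(\theta,m)\in\UU_I$ there.

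The unions of these neighborhoods, grouped according to $I$, are the required sets $O_I$. \qed

\section{Applications}\label{A}

\subsection{Global existence}

Apply Lemma \ref{OL} to the subsolution of Proposition \ref{reg}, and put $y=\sum_i\chi_ia_i$. Then $\widetilde m_i=\chi_i\PP y$ and $\beta(y)=\sum_i\beta(a_i)\chi_i$ a.e. By \eqref{lin},
\begin{equation}\label{final}
\int_0^\infty\!\!\int_\Omega\beta(y)(\partial_t\varphi+\PP y\cdot\nabla\varphi)=-\int_\Omega\sum_i\theta_{0,i}\beta(a_i)\varphi(0,\cdot)
\end{equation}
for every $\beta$. In Theorem \ref{T1}, let the $a_i$ be the values that $y_0$ takes on sets of positive measure, and let $\theta_{0,i}=1_{\{y_0=a_i\}}$. Then \eqref{final} says that $y$ is a renormalized solution. The case of a single value is trivial.

\subsection{Long time behavior}

Let $\Omega$ be convex and $\theta_0$ arbitrary. Testing \eqref{lin} by $x\cdot a_i$, we find for the subsolution
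\begin{equation}\label{cost}
\frac{d}{dt}\int_\Omega x\cdot\bar y=\int_\Omega|v|^2+\sum_{i<k}\int_\Omega\theta_i\theta_k\,a_{ik}\cdot\big(\tfrac12a_{ik}-\kappa Z_{ik}\big)\ge\int_\Omega|v|^2+\kappa^2\sum_{i<k}\int_\Omega\theta_i\theta_k .
\end{equation}
The right--hand side is therefore integrable over $(0,\infty)$.

By \eqref{BV} and the Aubin--Lions lemma, there are $T_l\to\infty$ such that $\theta(T_l+t)\to\theta^\infty(t)$ in $L^1(\Omega)$ for a.a. $t\in(0,1)$, with $\theta^\infty(t)\in BV$. By \eqref{cost}, $\theta_i^\infty\in\{0,1\}$ and $\PP\bar y^\infty=0$. The left--hand side of \eqref{entlim} vanishes in this limit, so $\Div\bar y^\infty\ge0$.

Fix a time $t$ at which all these properties hold, and write $y^\infty=\bar y^\infty(t)=\nabla\Pi$. This is a $BV$ function with finitely many values. Its derivative is thus concentrated on the jump set, where its density has rank one \cite[Section 4.4]{AFP}. A symmetric matrix of rank one with non--negative trace is positive semidefinite. Hence $\Pi$ is convex. As $\int_\Omega\theta_i$ is conserved, $y^\infty$ is the unique gradient of a convex function with distribution
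\begin{equation}\label{law}
\sum_i\Big(\fint_\Omega\theta_{0,i}\Big)\delta_{a_i}.
\end{equation}

To pass from this sequence of times to the solution $y$, set
\[
\Gamma_i(x)=\Pi(x)-x\cdot a_i-\inf_{x'\in\Omega}\big(\Pi(x')-x'\cdot a_i\big)\ge0 .
\]
By convexity, $\{\Gamma_i=0\}=\{y^\infty=a_i\}$ up to a null set. The quantity $\sum_i\int_\Omega\Gamma_i\theta_i(t)$ differs from $-\int_\Omega x\cdot\bar y(t)$ by a constant. It is thus non--increasing. It tends to zero along the sequence above, and therefore as $t\to\infty$. By the moment identities in Lemma \ref{OL}, it equals $\sum_i\int_\Omega\Gamma_i\chi_i(t)$. For every $h>0$,
\[
\int_\Omega|y(t)-y^\infty|\le C\sum_i\Big(|\{0<\Gamma_i<h\}|+\frac1h\int_\Omega\Gamma_i\chi_i(t)\Big).
\]
Letting $t\to\infty$ and then $h\to0$ gives $y(t)\to y^\infty$ in $L^1$, and so in every $L^q$, $q<\infty$. This completes the proof of Theorem \ref{T1}.

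\subsection{General bounded data}

Let $\phi_a$, $a\in h\mathbb Z^d$, be the piecewise multilinear hat functions of the lattice of mesh $h$. They satisfy $\sum_a\phi_a(\xi)=1$ and $\sum_a\phi_a(\xi)a=\xi$. Given $y_0\in L^\infty$, let $a_1,\dots,a_N$ be the lattice points with $\int_\Omega\phi_a(y_0)>0$, and put $\theta_{0,i}=\phi_{a_i}(y_0)$.

Then $\sum_i\theta_{0,i}a_i=y_0$. So \eqref{final} gives a weak solution with datum $y_0$, for which \eqref{weak} holds for all $\beta$ whenever $\varphi(0,\cdot)=0$. Its distribution at a.a. times is \eqref{law}, whose Wasserstein distance from the distribution of $y_0$ is at most $\sqrt d\,h$.

If $\Omega$ is convex, $y(t)$ converges to the gradient $y^\infty$ of a convex function with distribution \eqref{law}. Optimal maps with a fixed absolutely continuous source converge in measure when the target measures converge weakly within a fixed compact set \cite[Corollary 5.23]{Villani}. Hence $y^\infty\to y_0^*$ in $L^2$ as $h\to0$, and Theorem \ref{T2} follows.

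\end{document}
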